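\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Di}{\lozenge}
\newcommand{\Al}{\mathcal{O}}
\newcommand{\Sf}{\mathrm{S4}}
\newcommand{\Sv}{\mathrm{S5}}
\newcommand{\Grz}{\mathrm{Grz}}
\newcommand{\PN}{\mathrm{PN}}
\newcommand{\Tack}{\mathrm{Tack}}
\newcommand{\Chain}{\mathrm{Chain}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\bh}{\boldsymbol{bh}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sh}{sh}

\title{Pre-local tabularity above $\Sf\times\Sf$\\ without restrictions on height}
\author{Claude}
\date{Autonomous unpublished manuscript}

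\begin{document}
\maketitle

\begin{abstract}
We prove that every normal modal logic that is not locally tabular has a pre-locally tabular extension. This follows from a general criterion: a modal logic is locally tabular iff it has finitely many nonequivalent formulas in three variables. Two variables are not enough. We then determine all pre-locally tabular extensions of the logic of products with Noetherian skeletons: there are nine. In contrast, $\Sf\times\Sv$ has continuum many pre-locally tabular extensions, already of height~$1$.
\end{abstract}

\section{Introduction}

A logic is \emph{$k$-finite} if its formulas in $k$ fixed variables fall into finitely many equivalence classes, and \emph{locally tabular} if this holds for all $k<\omega$. The maximal logics among those that are not locally tabular are called \emph{pre-locally tabular}. All logics in this paper are normal and have finitely many modalities.

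Above $\Sf$, the failure of local tabularity is always witnessed by the same pre-locally tabular extension, $\Grz.3$ \cite{Mak75}. Chagrov and Zakharyaschev asked whether every non-locally tabular logic has some such witness \cite[Problem 12.1]{CZ}. For products, the first example of a pre-locally tabular logic was $\Sv\times\Sv$ \cite{Bez02}, and another was found in \cite{SS24}. Shapirovsky and Sliusarev \cite{SS25} then considered the logic $\PN\supset\Sf\times\Sf$ of products with Noetherian skeletons. They proved that every non-locally tabular extension of $\PN$ \emph{of finite height} lies below one of four pre-locally tabular logics. They also gave examples outside this family, leaving the general case open. For related criteria of local tabularity, see \cite{Mea24,Sha25}.

We strengthen both parts of their theorem, the existence of pre-locally tabular extensions and their classification.

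Existence needs no hypothesis at all: every non-locally tabular modal logic has a pre-locally tabular extension (Theorem~\ref{thm:cover}). This settles the problem of Chagrov and Zakharyaschev for normal modal logics. The reason is that \emph{every $3$-finite modal logic is locally tabular} (Theorem~\ref{thm:three}). The number $3$ is optimal, since some $2$-finite unimodal logic is not locally tabular (Theorem~\ref{thm:two}). It was known that one variable is insufficient (see \cite{Sha25}). Whether two variables, or any fixed number of them, suffice was asked in \cite{Sha21}. For intermediate logics no fixed number suffices \cite{HMMQ}, and our results say nothing about pre-local tabularity in that setting.

For the classification, we remove the bound on height: $\PN$ has exactly nine pre-locally tabular extensions (Theorem~\ref{thm:nine}). The restriction to $\PN$ cannot be removed, even for finite height. In the final section we show that there are continuum many pre-locally tabular logics of height $1$ above $\Sf\times\Sv$, and hence above $\Sf\times\Sf$.

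\section{Preliminaries}

\subsection{Canonical frames}

We follow \cite{BdRV,CZ}. Let $\Al$ be a finite alphabet of modalities. The \emph{$k$-canonical frame} $(X,(R_\Di)_{\Di\in\Al})$ of a logic $L$ consists of the maximal $L$-consistent sets of formulas in $k$ variables. The subsets of $X$ defined by such formulas are \emph{admissible}. They form the free $k$-generated $L$-algebra, so $L$ is $k$-finite iff $X$ is finite. We will use three standard facts. Distinct points have disjoint admissible neighbourhoods. If $xR_\Di z$ fails, then $x\notin\Di V$ for some admissible $V\ni z$. Bisimilar points of the canonical model are equal.

\subsection{Height}

In a frame, let $R^*$ be the least preorder containing all the relations. Its equivalence classes are the \emph{clusters}, and the poset of clusters is the \emph{skeleton}. The \emph{height} of a frame is the supremum of the sizes of finite chains in its skeleton. We write $\gen{x}$ for the subframe generated by $x$; its height is the \emph{depth} of $x$.

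In a \emph{pretransitive} logic $L$, the relation $R^*$ is expressed by a compound modality $\Di^*$. Let $\bh_n$ be the usual unimodal formula expressing height at most $n$, and put $L[n]=L+\bh_n(\Di^*)$. The logic $L$ has \emph{finite height} if $L=L[n]$ for some $n$. An extension of $\Sf$ is locally tabular iff it has finite height \cite{Seg71,Mak75}.

\begin{proposition}\label{prop:can}
In the $k$-canonical frame of a pretransitive logic $L$, the following hold.
\begin{enumerate}[(a)]
\item The points of depth at most $n$ form the $k$-canonical frame of $L[n]$ \cite[Proposition 8.2]{Sha21}.
\item If $\gen{x}$ is finite, then $\{x\}$ is admissible \cite[Section 3]{SS25}.
\item If the frame is infinite, then so is some $\gen{x}$ \cite[Section 3]{SS25}.
\item Every non-empty admissible set has an $R^*$-maximal point \cite[Section 3.2]{Esa19}.
\end{enumerate}
\end{proposition}

We also use the Jankov--Fine theorem. If the logic of a class of Kripke frames is pretransitive, then every finite rooted frame of this logic is a p-morphic image of a rooted subframe of a member of the class.

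\subsection{Products and tacks}

In the product of unimodal frames $A\times B$, the relation $R_1$ acts on the first coordinate and $R_2$ on the second. The logic $L_1\times L_2$ is determined by the products of $L_1$-frames and $L_2$-frames. A Kripke frame validates $\Sf\times\Sf$ iff its relations are commuting preorders with the Church--Rosser property: $xR_1y$ and $xR_2z$ imply that $yR_2u$ and $zR_1u$ for some $u$. For $\Sf\times\Sv$, add that $R_2$ is symmetric \cite[Theorem 7.12]{GS98}. In such frames $R^*=R_1\circ R_2$. The logic $\PN$ is determined by the products of preorders whose skeletons have no infinite ascending chains.

The frame $F\oplus\circ$ is obtained from a bimodal frame $F$ by adding a reflexive point that is accessible from every point via both relations. In $F\oplus_i\circ$, the new point is accessible from $F$ via $R_i$ only. Let $Q_m$ be the product of two $m$-element clusters. The logics $\Tack_1$, $\Tack_2$, $\Tack_{12}$ are determined by the frames $Q_m\oplus_1\circ$, $Q_m\oplus_2\circ$, $Q_m\oplus\circ$ ($m<\omega$), respectively.

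\begin{theorem}[{\cite[Section 4]{SS25}}]\label{thm:four}
The logics $\Sv\times\Sv$, $\Tack_1$, $\Tack_2$, $\Tack_{12}$ are pairwise incomparable pre-locally tabular extensions of $\PN$. Every non-locally tabular extension of $\PN$ of finite height is contained in one of them.
\end{theorem}

\section{Finitely generated canonical frames of $3$-finite logics}

Fix a $3$-finite logic $L$ and $k<\omega$, and let $X$ be the domain of the $k$-canonical frame of $L$. Our goal is to show that $X$ is finite. Put
\[
\rho(x,z)=\{\Di\in\Al\mid xR_\Di z\}.
\]
A point $z$ \emph{separates} a set $W$ if $\rho(x,z)\ne\rho(y,z)$ for some $x,y\in W$. Dually, $y$ \emph{distinguishes} $u$ and $v$ if $\rho(y,u)\neq\rho(y,v)$. If $y$ distinguishes $u$ and $v$ and $y'$ does not, then $u$ or $v$ separates $\{y,y'\}$.

We first use $3$-finiteness to exclude two kinds of finite configurations, and then show that an infinite $X$ must contain one of them. These configurations are modelled on the flipped paths and half-graphs in M\"ahlmann's characterization of undirected graphs of bounded shrub-depth \cite{Mah25}. The device of joining all pairs by short paths before applying Ramsey's theorem comes from \cite{GRS}. No results of these two papers are used.

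\subsection{Codes and arrays}

\begin{definition}
A \emph{code} is a sequence $z_0,\dots,z_{n-1}$ of distinct points, coloured by $0,\dots,6$, such that whenever $i<j$ and $z_i,z_j$ have the same colour, one of the following holds:
\begin{enumerate}[(C1)]
\item some $z_h$ with $h<i$ separates $\{z_i,z_j\}$;
\item for some $\Di$ and some $h$ with $i\le h<j$, we have $z_jR_\Di z_h$, while $z_iR_\Di z_g$ fails for every $z_g$ with $g\ge i$ that has the colour of $z_h$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:code}
There is $r\geq 2$ such that every code has fewer than $r$ members.
\end{lemma}
\begin{proof}
Given a code, choose pairwise disjoint admissible sets $V_i\ni z_i$ such that $V_i\cap\Di V_j=\varnothing$ whenever $z_iR_\Di z_j$ fails. Each of these requirements can be met by shrinking the sets, and it survives further shrinking. Define recursively
\[
U_j=V_j\cap\bigcap\{\Di U_h\mid h<j,\ \Di\in\rho(z_j,z_h)\}.
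\]
Then $z_j\in U_j$. For $h<j$, the set $U_j$ is contained in $\Di U_h$ if $z_jR_\Di z_h$, and is disjoint from it otherwise.

For each colour, take the union of the $U_i$ of this colour. These seven sets are disjoint, so they belong to a $3$-generated algebra $\mathfrak B$ of admissible sets. We show by induction that $U_i\in\mathfrak B$. By the induction hypothesis, $\mathfrak B$ contains
\[
Y_a=\bigcup\{U_g\mid g\ge i,\ z_g\text{ has colour }a\}
\]
for every colour $a$. So it suffices to find, for each $j>i$ with the colour of $i$, a set in $\mathfrak B$ that contains one of $U_i,U_j$ and is disjoint from the other. In case (C1), take a suitable $\Di U_h$. In case (C2), take $\Di Y_a$, where $a$ is the colour of $z_h$.

Hence the length of the code is at most the size of the free $3$-generated $L$-algebra.
\end{proof}

Fix such an $r$, and put $\tau=r(r+2)$ and $c=2\tau+1$.

\begin{definition}
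An \emph{array} is a finite set of sequences $x=(x_t)$ in $X$, called \emph{columns}, indexed by a common finite linear order of at least three \emph{rows}. It is required that for all columns $x,y$ (possibly equal), the value $\rho(y_s,x_t)$ and the truth of $y_s=x_t$ depend only on whether $s<t$, $s=t$, or $s>t$. We denote the three values of $\rho$ by $\rho_<(y,x)$, $\rho_=(y,x)$, $\rho_>(y,x)$.

There is an \emph{edge} $x\to y$ if these three values are not all equal. The edge is \emph{skew} if $\rho_<(y,x)\ne\rho_>(y,x)$.
\end{definition}

By Ramsey's theorem, a table of points with a given number of columns and sufficiently many rows becomes an array with a prescribed number of rows after deleting some rows. Deleting rows of an array, or reversing their order, does not affect edges or their skewness. A constant column is incident to no edges, and the entries of the non-constant columns are pairwise distinct. Finally,
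\begin{equation}\label{eq:sep}
\text{if }x\to y,\text{ then }x_t\text{ separates }\{y_{t-1},y_t,y_{t+1}\}.
\end{equation}

\begin{lemma}\label{lem:array}
In every array with at least $c$ rows:
\begin{enumerate}[(a)]
\item every path of positive length can be replaced by a path with the same ends and of length between $1$ and $r$;
\item no skew edge lies on a cycle (loops count as cycles).
\end{enumerate}
\end{lemma}
\begin{proof}
Number the rows $1,2,\dots$. Let $x^0\to\dots\to x^{p-1}$ be a shortest path between its ends, with non-constant columns and $1\le p\le r$. There are no edges $x^i\to x^j$ with $j>i+1$. Put $(a_0,b_0)=(1,2p)$. Let $(a_{i+1},b_{i+1})$ be $(a_i+1,b_i-1)$ if $x^i\to x^{i+1}$ is skew, and $(a_i,b_i)$ otherwise. Let $g_i=x^i_{a_i}$ and $g_i'=x^i_{b_i}$.

Both $g_{i+1}$ and $g'_{i+1}$ distinguish $g_i$ and $g_i'$. No entry of a column $x^j$ with $j>i+1$ does so, and neither does any entry in a row after $2p$. Thus, by (C1),
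\[
g_0,\ g_0',\ g_1,\ g_1',\ \dots,\ g_{p-1},\ g'_{p-1},\qquad\text{coloured } 5,6,0,1,\dots,0,1,
\]
is a code. It follows that every shortest path has fewer than $r$ columns. For (a), keep the first edge and replace the rest by a shortest path.

For (b), suppose that a path as above is closed by a skew edge $x^{p-1}\to x^0$. Reversing the rows before choosing the $g_i,g_i'$ if necessary, we may assume that some $\Di$ belongs to $\rho_>(x^0,x^{p-1})\setminus\rho_<(x^0,x^{p-1})$.

After the first $2p$ rows, take $r$ successive intervals of $p$ rows each. In the $n$th interval, choose an entry $y^i_n$ of each $x^i$ as follows. Take $y^0_n$ in the last row. Take $y^{i+1}_n$ in the row of $y_n^i$ or in the preceding row, so that
\[
\rho(y^{i+1}_n,y^i_n)\neq\rho_>(x^{i+1},x^i).
\]
Append $y^0_1,\dots,y^{p-1}_1,y^0_2,\dots,y_r^{p-1}$ to the code above. Colour $y^0_n$ by $n\bmod 2$. If $p>1$, colour $y^{p-1}_n$ by $2+(n\bmod 2)$. Give the other new points colour $4$.

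The result is a code. For the old members, (C1) still applies. The point $y^{i+1}_n$ distinguishes $g_i$ and $y^i_n$, and no later member does, so (C1) applies to it too. The later members with the colour of $y^0_n$ are of the form $y^0_m$ with $m\ge n+2$. For them (C2) holds with $z_h=y^{p-1}_{n+1}$: indeed, $y^0_mR_\Di y^{p-1}_{n+1}$, while $y^0_nR_\Di y^{p-1}_l$ fails for all $l>n$. This code has more than $r$ members, a contradiction.
\end{proof}

The rows of an array with exactly $c$ rows will be numbered $-\tau,\dots,\tau$.

\subsection{Ladders and walks}

\begin{lemma}\label{lem:back}
For all $q,K\geq 1$ there is $N$ with the following property. If $P,Z\subseteq X$, $|P|\le q$, and $|Z|\ge N$, then there are sets $W_0,\dots,W_\ell$ of size at most $c$, with $\ell\le r$, and a set $Z'$ of size $K$, such that:
\begin{itemize}
\item $W_0\subseteq Z$, and no point of $P$ separates any $W_i$;
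\item each point of $W_{i+1}$ separates $W_i$, and each point of $Z'$ separates $W_\ell$.
\end{itemize}
\end{lemma}
\begin{proof}
Call a column \emph{uniform} if its entries agree on all variables and no point of $P$ separates the set of its entries. Call an array \emph{good} if its columns are non-constant and uniform, and some column with entries in $Z$ is reachable from every column. We claim that for any $m$ and $T\ge c$, a good array with $m$ columns and $T$ rows exists whenever $Z$ is large enough in terms of $m,T,q$. For $m=1$, use the pigeonhole principle and Ramsey's theorem.

For the induction step, take a good array with $m$ columns and sufficiently many rows. Let $E$ be a strongly connected component of its graph with no edges entering from other columns. By Lemma~\ref{lem:array}(b), $\rho_<(y,x)=\rho_>(y,x)$ for all $x,y\in E$. We show that
\begin{equation}\label{eq:out}
\text{for any rows $s\neq t$, some point outside the array separates $\{x_s,x_t\}$ for some $x\in E$.}
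\end{equation}
Suppose not. Let $\sigma$ exchange $x_s$ and $x_t$ for all $x\in E$ and fix all other points. If $u$ and $v$ are moved by $\sigma$, then $\rho(\sigma u,\sigma v)=\rho(u,v)$. If $u$ is moved and $v$ is fixed, then $\rho(\sigma u,v)=\rho(u,v)$. For $v$ outside the array, this is our assumption. For $v$ in a column outside $E$, it holds because no edge enters $E$. For $v$ in a column of $E$, it holds because $\rho_<=\rho_>$ on $E$. So the union of $\sigma$ and the identity is a bisimulation. This is impossible, since $x_s\ne x_t$.

Let $D_0$ be the set of all rows. Given $D_i$ with $|D_i|\geq 2$, use \eqref{eq:out} to choose $w_i$ outside the array and $x^{(i)}\in E$ such that $t\mapsto\rho(x^{(i)}_t,w_i)$ is not constant on $D_i$. Let $D_{i+1}\subset D_i$ be a largest fibre of this map, and pick $t_i\in D_i\setminus D_{i+1}$. Then $|D_{i+1}|\ge2^{-|\Al|}|D_i|$, so the process runs for as long as we need, and
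\[
\rho(x^{(i)}_{t_i},w_i)\neq\rho(x^{(i)}_{t_j},w_i)\qquad\text{for all }j>i.
\]
Pass to a subsequence on which $x^{(i)}$ is a fixed column $x$, the $t_i$ are monotone, and $(w_i)$ is uniform. Keep only the rows $t_i$, add $(w_i)$ as a new column, and apply Ramsey's theorem. In the resulting array the new column has an edge to $x$. So the array is good, and the claim follows.

Now take a good array with $c$ rows and more than $(K+1)^r$ columns. Every column has a path of length at most $r$ to the distinguished column $y^0$, whose entries are in $Z$. Hence some column $y$ has at least $K$ incoming edges. Let $y=y^\ell\to\dots\to y^0$ with $\ell\le r$. Put $W_i=\{y^i_t\mid |t|\le\ell-i+1\}$, and let $Z'$ consist of $K$ points $x_0$ with $x\to y$. By \eqref{eq:sep}, these sets are as required.
\end{proof}

\begin{definition}
A \emph{ladder} is a finite sequence of non-empty sets $W_0,W_1,\dots$ of size at most $c$, called \emph{levels}, such that each point of $W_{i+1}$ separates $W_i$, and no point of $W_i$ separates $W_j$ for $j>i+r$.
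\end{definition}

\begin{lemma}\label{lem:ladder}
If $X$ is infinite, then there are arbitrarily long ladders.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:back} repeatedly. Each time, let $Z$ be the set $Z'$ from the previous application, and let $P$ be the union of all levels obtained so far. After $i$ applications, $|P|\le i(r+1)c$. So for any given number of applications, the required sizes of the sets $Z$ can be fixed in advance, from the last to the first. Concatenate the resulting sequences. Levels at distance more than $r$ come from different applications, so we obtain a ladder.
\end{proof}

In a ladder we have no control over $\rho$ between distant levels. The next lemma provides it, with a number of labels that does not depend on the length.

\begin{lemma}\label{lem:walk}
Let $X$ be infinite and $d=2r$. There is a finite set $\Gamma$ for which there exist arbitrarily long sequences of points $y_0,y_1,\dots$, with labels $\gamma_0,\gamma_1,\dots\in\Gamma$ and maps $f,g\colon\Gamma^2\to\mathcal P(\Al)$, such that:
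\begin{enumerate}[(W1)]
\item $\rho(y_j,y_i)=f(\gamma_j,\gamma_i)$ for $j>i+d$, and $\rho(y_j,y_i)=g(\gamma_j,\gamma_i)$ for $j<i-d$;
\item $\rho(y_{i+1},y_i)\neq g(\gamma_{i+1},\gamma_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: routes.} Let $P$ be a finite set of points and $n\geq 2$. Consider a ladder that is sufficiently long in terms of $|P|$ and $n$, and list each level as a $c$-tuple, with repetitions if needed. By the pigeonhole principle and Ramsey's theorem, we can select $c$ segments of $n$ consecutive levels, pairwise more than $r$ levels apart, with the following property. Taken in increasing order, they form the rows of an array in which no column is separated by a point of $P$.

Every column $x$ coming from a level other than the first has an edge to a column coming from the preceding level. Indeed, $x_0$ separates the preceding level of segment $0$, and $x_{-1}$ does not. So for some columns $y,y'$ of that level we have $\rho_=(y,x)\ne\rho_=(y',x)$ and $\rho_>(y,x)=\rho_>(y',x)$. Hence $x\to y$ or $x\to y'$.

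Let $B$ be the union of the first levels of the selected segments, so $|B|\le c^2$. Let $I'$ be segment $0$ without its first level, and let $a$ be a point in a level of $I'$. By Lemma~\ref{lem:array}(a), there is a path $x^0\to\dots\to x^\ell$ with $1\le\ell\le r$, where $x^0_0=a$ and the entries of $x^\ell$ are in $B$. Put $V_i=\{x^i_t\mid|t|\le i\}$. Then $V_0=\{a\}$, $V_\ell\subseteq B$, each point of $V_i$ separates $V_{i+1}$, and no point of $P$ separates any $V_i$. We call $V_0,\dots,V_\ell$ a \emph{route} from $a$ to $B$.

\emph{Step 2: iteration.} Start with a long ladder $I_0$. At stage $n$, apply Step~1 to $I_n$ and a set $P_n$, obtaining $B_n$ and $I_{n+1}=I_n'$. If $n<m$, then all points of $B_m$ occur in $I_{n+1}$. For each $a\in B_m$, fix a route from $a$ to $B_n$ given by stage $n$, and list the points of all these routes as a tuple $C(n,m)$. These tuples have bounded length, so we may index them all by one finite set $\Gamma$ depending only on $r$.

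We take $P_n$ to be the set of all points of the tuples $C(i,j)$ with $i<j<n$. It is known before stage $n$, and its size is bounded in terms of $n$. So we can carry out any prescribed number of stages by fixing the lengths of the $I_n$ in advance and using Lemma~\ref{lem:ladder}.

By Ramsey's theorem for $4$-element sets, there are arbitrarily many stages $h_0<\dots<h_N$ and maps $f,g$ such that the tuples $C_n=C(h_n,h_{n+1})$ satisfy
\begin{equation}\label{eq:far}
\rho(C_n[\gamma],C_m[\delta])=f(\gamma,\delta),\qquad
\rho(C_m[\gamma],C_n[\delta])=g(\gamma,\delta)\qquad (m\ge n+2).
\end{equation}
By the choice of the $P_n$, no point of $C_0$ separates any set of a route in $C_n$ for $n\ge2$.

\emph{Step 3: the sequence.} Start at a point $y_0\in B_{h_N}$. Follow its route in $C_{N-1}$, choosing one point from each successive set. From the point reached in $B_{h_{N-1}}$, follow its route in $C_{N-2}$, and so on down to $C_2$. Label each point by its index in the tuple where it was chosen.

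The choices are made as follows. Suppose that $y_i$ has been chosen and the next set is $V$. The point $y_i$ separates $V$, while $C_0[\gamma_i]$ does not. Hence we can choose $y_{i+1}\in V$ with
\[
\rho(y_{i+1},y_i)\neq\rho(y_{i+1},C_0[\gamma_i])=g(\gamma_{i+1},\gamma_i).
\]
This is (W2). Apart from $y_0$, each tuple contributes at least one and at most $r$ points. So points more than $d$ apart come from tuples whose numbers differ by at least $2$, and (W1) follows from \eqref{eq:far}.
\end{proof}

\subsection{The three-variable criterion}

\begin{theorem}\label{thm:three}
A modal logic is locally tabular iff it is $3$-finite.
\end{theorem}
\begin{proof}
Suppose that $L$ is $3$-finite and $X$ is infinite. Put $e=rd+1$ and $u=|\Gamma|^2+1$, and take a sufficiently long sequence from Lemma~\ref{lem:walk}. Select $c$ segments of $ue+1$ consecutive points, pairwise more than $d$ apart, that carry the same sequence of labels and form the rows of an array. Denote these labels by $\gamma_0,\dots,\gamma_{ue}$ and the columns by $x^0,\dots,x^{ue}$. By (W1),
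\[
\rho_>(x^j,x^i)=f(\gamma_j,\gamma_i),\qquad\rho_<(x^j,x^i)=g(\gamma_j,\gamma_i).
\]
So the existence of a skew edge $x^i\to x^j$ depends only on $\gamma_i$ and $\gamma_j$. If $j>i+d$, then also $\rho_=(x^j,x^i)=f(\gamma_j,\gamma_i)$, and any edge $x^i\to x^j$ is skew. By (W2), $x^i\to x^{i+1}$ for all $i<ue$.

For each $v<u$, apply Lemma~\ref{lem:array}(a) to the array formed by $x^{ve},\dots,x^{(v+1)e}$. Since $e>rd$, we obtain an edge $x^{i_v}\to x^{j_v}$ with
\[
ve\le i_v,\qquad i_v+d<j_v\le(v+1)e.
\]
This edge is skew. For some $v<w$, the pairs $(\gamma_{i_v},\gamma_{j_v})$ and $(\gamma_{i_w},\gamma_{j_w})$ coincide. Then $x^{i_w}\to x^{j_v}$ is a skew edge as well. Since $j_v\le i_w$, it lies on a cycle, contrary to Lemma~\ref{lem:array}(b).

Thus $X$ is finite for every $k$. The converse implication is trivial.
\end{proof}

\begin{theorem}\label{thm:two}
There is a $2$-finite unimodal logic that is not locally tabular.
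\end{theorem}

This theorem is not used below; it is proved in the Appendix.

\subsection{Corollaries}

\begin{corollary}\label{cor:fa}
Every locally tabular logic contains a finitely axiomatizable locally tabular logic.
\end{corollary}
\begin{proof}
Let $\varphi_1,\dots,\varphi_n$ represent the classes of formulas in $p_0,p_1,p_2$. Each of the formulas $p_0,p_1,p_2$, $\bot$, $\varphi_i\to\varphi_j$, $\Di\varphi_i$ is equivalent in the given logic to some $\varphi_l$. These finitely many equivalences axiomatize a $3$-finite logic, and Theorem~\ref{thm:three} applies.
\end{proof}

\begin{theorem}\label{thm:cover}
Every non-locally tabular modal logic, in particular every such extension of $\Sf\times\Sf$, is contained in a pre-locally tabular logic.
\end{theorem}
\begin{proof}
If the union of a non-empty chain of logics is locally tabular, then by Corollary~\ref{cor:fa} so is some member of the chain. Apply Zorn's lemma to the non-locally tabular extensions of the given logic.
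\end{proof}

\section{Nine logics above products with Noetherian skeletons}

\subsection{Three chains and two pins}

\begin{definition}
Let $\Delta$ denote equality. For $1\le m<\omega$, consider the frames
\[
(m,\le,\Delta),\quad (m,\Delta,\le),\quad (m,\le,\le),\quad (m,\le,\Delta)\oplus\circ,\quad (m,\Delta,\le)\oplus\circ.
\]
The logics of these five families are denoted by $\Chain_1$, $\Chain_2$, $\Chain_{12}$, $\Pin_1$, $\Pin_2$, respectively.
\end{definition}

The first three were shown to be pre-locally tabular in \cite{SS25}.

\begin{proposition}\label{prop:five}
These five logics contain $\PN$ and are not locally tabular. Together with the four logics of Theorem~\ref{thm:four}, they are pairwise incomparable.
\end{proposition}
\begin{proof}
The first two families consist of finite products. The map $(a,b)\mapsto\min(a+b,m-1)$ is a p-morphism of $(m,\le)\times(m,\le)$ onto $(m,\le,\le)$. Collapsing the complement of $m\times\{0\}$ in $(m+1,\le)\times(2,\le)$ gives $(m,\le,\Delta)\oplus\circ$, and the last family is symmetric. In each of the five logics, one of the two unimodal fragments has infinite height, so none is locally tabular.

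The five logics contain the Grzegorczyk axiom for $\Di_1$ and omit $\bh_2(\Di^*)$. The four logics of Theorem~\ref{thm:four} do the opposite. Among the five, $\Di_2p\leftrightarrow p$ belongs only to $\Chain_1$, and $\Di_1p\leftrightarrow\Di_2p$ only to $\Chain_{12}$. The conjunction of $\bh_2(\Di_2)$ and $\Box_1\Di_1p\to\Di_2p$ belongs only to $\Pin_1$. The remaining two cases are symmetric.
\end{proof}

An \emph{upset} is a set closed under both relations. A point $x\notin U$ is \emph{$i$-maximal outside $U$} if $xR_iy$ and $y\notin U$ imply $yR_ix$.

\begin{lemma}\label{lem:max}
Let $U$ be an upset in a finite rooted $\PN$-frame $F$. If $x$ is $i$-maximal outside $U$, then so is every point of $\gen{x}\setminus U$.
\end{lemma}
\begin{proof}
Let $i=1$. By the Jankov--Fine theorem, there is a p-morphism $f$ from $A\times B$ onto $F$, where the preorders $A$ and $B$ have Noetherian skeletons. Let $f(a_0,b)=x$. Choose $a$ maximal among the points $a\ge a_0$ with $f(a,b)\notin U$. By the assumption on $x$, we have $f(a,b)R_1x$.

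Hence any $y\in\gen{x}\setminus U$ is of the form $f(a',b')$ with $a'\ge a$ and $b'\ge b$. Suppose that $yR_1z$ and $z\notin U$. Then $z=f(a'',b')$ for some $a''\ge a'$. Since $f(a'',b)R_2z$, we have $f(a'',b)\notin U$. By maximality, $a''\le a\le a'$, and so $zR_1y$.
\end{proof}

\begin{lemma}\label{lem:layers}
Every finite rooted $\PN$-frame of height at least $m^2$ has a rooted subframe that maps p-morphically onto a frame of one of the five families, with parameter at least $m$.
\end{lemma}
\begin{proof}
Put $U_0=\varnothing$. Let $Y_j$ be the set of points that are $1$-maximal or $2$-maximal outside $U_j$, and put $U_{j+1}=U_j\cup Y_j$. By Lemma~\ref{lem:max}, all $U_j$ are upsets. Every point outside $U_j$ has both an $R_1$-successor and an $R_2$-successor in $Y_j$. So, if there are $l$ non-empty layers $Y_j$, collapsing each of them gives a p-morphism onto $(l,\le,\le)$.

Suppose that $l<m$. Then some $Y_j$ contains a chain of $m$ clusters. Take $x$ in the first of them; by symmetry, we may assume that $x$ is $2$-maximal outside $U_j$. By Lemma~\ref{lem:max}, $R_2$ is symmetric on $W=\gen{x}\setminus U_j$. For $y\in W$, let $\delta(y)$ be the height of $\gen{y}\setminus U_j$, and put $h=\delta(x)\ge m$.

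Within $W$, the relation $R_2$ preserves $\delta$, and $R_1$ does not increase it. If $y,z\in W$ and $yR^*z$, then $yR_1uR_2z$ for some $u\in W$, and $\delta(u)=\delta(z)$. So $y$ has $R_1$-successors in $W$ with every value of $\delta$ from $1$ to $\delta(y)$. Therefore $y\mapsto h-\delta(y)$ is a p-morphism from $W$ onto $(h,\le,\Delta)$.

If $j=0$, we are done. Otherwise every point of $W$ sees $U_j$ via both relations. Sending $\gen{x}\cap U_j$ to the top, we obtain a p-morphism from $\gen{x}$ onto $(h,\le,\Delta)\oplus\circ$.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{thm:nine}
The pre-locally tabular extensions of $\PN$ are exactly
\[
\Sv\times\Sv,\ \ \Tack_1,\ \ \Tack_2,\ \ \Tack_{12},\ \ \Chain_1,\ \ \Chain_2,\ \ \Chain_{12},\ \ \Pin_1,\ \ \Pin_2.
\]
An extension of $\PN$ is locally tabular iff it is contained in none of them.
\end{theorem}
\begin{proof}
Let $L\supseteq\PN$ be non-locally tabular. If some $L[n]$ is not locally tabular, Theorem~\ref{thm:four} applies. So assume that all $L[n]$ are locally tabular, and fix $n$. Since $L\neq L[n]$, some $k$-canonical frame of $L$ has points of depth greater than $n$. By Proposition~\ref{prop:can}(a,b), these points form an admissible set. By (d), this set has a maximal point $x$, which must have depth $n+1$. By (a), $\gen{x}$ is finite.

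Thus $L$ has finite rooted frames of arbitrarily large height. By Lemma~\ref{lem:layers}, $L$ is valid in infinitely many frames of one of the five families. In each family, smaller frames are generated subframes of larger ones, so $L$ is contained in the logic of that family.

So every non-locally tabular extension of $\PN$ is contained in one of the nine logics. They are not locally tabular and are pairwise incomparable, which gives both statements.
\end{proof}

\section{Continuum many pre-locally tabular logics above $\Sf\times\Sv$}

For a real $\alpha\in(0,1)$, consider the following linear order of type $\omega$, which we call the \emph{spine}:
\[
a_0,\quad a_1,b_0,[c_0],\quad a_2,b_1,[c_1],\quad a_3,b_2,[c_2],\quad\dots
\]
Here $c_n$ is present iff $\lfloor(n+1)\alpha\rfloor>\lfloor n\alpha\rfloor$. The proportion of $c$-points in an interval of the spine tends to $\alpha/(2+\alpha)$, uniformly as the length of the interval grows.

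Divide the spine into the classes $\{a_n,b_n\}$ and $\{c_n\}$, and add one new \emph{lower} point and one new \emph{upper} point to each class. Let $R_2$ be the resulting equivalence. Let $R_1$ be the linear preorder in which the lower points form the first cluster, the spine comes next, and the upper points form the last cluster. Denote this frame by $F_\alpha$ and its logic by $L_\alpha$. The use of extra clusters to obtain commutativity follows the idea of the translation of the fusion $\Sv*\Sv$ in \cite{Mea24}.

Both $R_1\circ R_2$ and $R_2\circ R_1$ are universal, and the upper points witness the Church--Rosser property. So $L_\alpha$ is an extension of $\Sf\times\Sv$ of height $1$. Its $\Di_1$-fragment has infinite height, so $L_\alpha$ is not locally tabular.

\begin{lemma}\label{lem:join}
If $\alpha\neq\beta$, then $L_\alpha+L_\beta$ is locally tabular.
\end{lemma}
\begin{proof}
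Suppose not. By Proposition~\ref{prop:can}(c), some $k$-canonical frame of $L_\alpha+L_\beta$ has an infinite rooted subframe $G$. Every formula in the root is satisfiable in $F_\alpha$. So the root is realized in a countably saturated ultraproduct of models on $F_\alpha$. Sending each point to its theory gives a p-morphism $f$ from the underlying ultrapower of $F_\alpha$ onto $G$ (see \cite[Sections 2.5, 2.6]{BdRV}). The spine of the ultrapower is discretely ordered, and each of its finite intervals is a copy of an interval of the original spine.

In particular, $R_1$ is a linear preorder on $G$, with a first and a last cluster. In the rest of the proof, clusters are $R_1$-clusters. Call a point of $G$ \emph{inner} if it lies in neither of these two clusters; inner points are images of spine points only.

The frame $G$ has infinitely many clusters. Otherwise, colour each point by its cluster and the variables true at it. Having the same colour and the same set of colours in the $R_2$-class would then be a bisimulation with finitely many classes.

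Fix $\ell$. There is an admissible $R_1$-upward closed set $V$ such that both $V$ and $G\setminus V$ contain at least $\ell+20$ clusters: take the complement of a suitable $\Di_1U$. The set $f^{-1}[V]$ is definable in the ultraproduct, so it has a first spine point. Let $u_0,u_1,\dots$ be the successive predecessors of this point. All spine points within distance $\ell+10$ of $u_0$ have inner images.

The $R_1$-successors of $f(u_j)$ outside $V$ are exactly $f(u_0),\dots,f(u_j)$. By considering the least index $j$ with $f(u_j)$ in a given cluster, we see that each $f(u_j)$ forms a singleton cluster.

We claim that $f$ is injective on $u_0,\dots,u_{\ell+4}$. Otherwise, let $I$ be a fibre of $f$ containing two of these points. It is an interval of the spine. Let $y$ be its last point and $x\in I$ the predecessor of $y$. The $R_2$-classes of any two points of $I$ have the same image, and partners on the spine are at distance at most $4$. The pair $(x,y)$ has one of the forms
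\[
(a_{n+1},b_n),\qquad(b_n,a_{n+2}),\qquad(c_n,a_{n+2}),\qquad(b_n,c_n).
\]
In the last case $f(a_n)=f(c_n)$, so $a_n\in I$, and hence $a_{n+1}\in I$. Thus, in all cases, $I$ contains a point $a_m$ with $b_m>y$, and also a point $z$ of the form $b_n$ or $c_n$. The inner point $f(b_m)$ is then the image of a spine point in the $R_2$-class of $z$. All these spine points are at most $y$. So $f(b_m)$ lies in the cluster of $f(y)$, which gives $b_m\in I$, a contradiction.

Consequently, $f(u_0),\dots,f(u_{\ell-1})$ are the last $\ell$ points of $G\setminus V$. Moreover, for $j<\ell$, $u_j$ is a $c$-point iff the $R_2$-class of $f(u_j)$ contains only one inner point. This description depends only on $G$ and $V$, and the same argument applies to $\beta$. Hence, for every $\ell$, the spines of $F_\alpha$ and $F_\beta$ have intervals of length $\ell$ with the same number of $c$-points. This forces $\alpha=\beta$.
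\end{proof}

\begin{theorem}
There are continuum many pre-locally tabular extensions of $\Sf\times\Sv$ of height~$1$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:cover}, each $L_\alpha$ has a pre-locally tabular extension. By Lemma~\ref{lem:join}, these extensions are distinct for distinct $\alpha$.
\end{proof}

\begin{thebibliography}{HMMQ}

\bibitem[Bez02]{Bez02} N.~Bezhanishvili, \emph{Varieties of two-dimensional cylindric algebras. Part I: Diagonal-free case}, Algebra Universalis 48 (2002).

\bibitem[BdRV01]{BdRV} P.~Blackburn, M.~de Rijke, and Y.~Venema, \emph{Modal Logic}, Cambridge University Press, 2001.

\bibitem[CZ97]{CZ} A.~Chagrov and M.~Zakharyaschev, \emph{Modal Logic}, Oxford University Press, 1997.

\bibitem[Esa19]{Esa19} L.~Esakia, \emph{Heyting Algebras: Duality Theory}, Springer, 2019.

\bibitem[GRS82]{GRS} F.~Galvin, I.~Rival, and B.~Sands, \emph{A Ramsey-type theorem for traceable graphs}, J. Combin. Theory Ser. B 33 (1982).

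\bibitem[GS98]{GS98} D.~Gabbay and V.~Shehtman, \emph{Products of modal logics, part 1}, Logic Journal of the IGPL 6 (1998).

\bibitem[HMMQ]{HMMQ} T.~Hyttinen, M.~Martins, T.~Moraschini, and D.~E.~Quadrellaro, \emph{Strictly $n$-finite varieties of Heyting algebras}, J. Symbolic Logic.

\bibitem[M\"ah25]{Mah25} N.~M\"ahlmann, \emph{Forbidden induced subgraphs for bounded shrub-depth and the expressive power of MSO}, arXiv:2501.13903.

\bibitem[Mak75]{Mak75} L.~Maksimova, \emph{Modal logics of finite slices}, Algebra and Logic 14 (1975).

\bibitem[Mea24]{Mea24} C.~Meadors, \emph{Local tabularity in MS4 with Casari's axiom}, arXiv:2412.01026.

\bibitem[Seg71]{Seg71} K.~Segerberg, \emph{An Essay in Classical Modal Logic}, Uppsala, 1971.

\bibitem[Sha21]{Sha21} I.~B.~Shapirovsky, \emph{Glivenko's theorem, finite height, and local tabularity}, Journal of Applied Logics 8 (2021); arXiv:1806.06899.

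\bibitem[Sha25]{Sha25} I.~B.~Shapirovsky, \emph{Generalizations of the finite height criterion for local tabularity}, arXiv:2509.17612.

\bibitem[SS24]{SS24} I.~B.~Shapirovsky and V.~V.~Sliusarev, \emph{Locally tabular products of modal logics}, arXiv:2404.01670.

\bibitem[SS25]{SS25} I.~B.~Shapirovsky and V.~V.~Sliusarev, \emph{On pre-local tabularity above $\Sf\times\Sf$}, arXiv:2506.20874.

\end{thebibliography}

\section*{Appendix}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\phi$ be the ninth iterate of $n\mapsto4n+5$. Put $\Lambda=\phi(\phi(\phi(2)))$ and $q=3\Lambda+3$.

\medskip\noindent\emph{The frame.}
Arrange $q$ \emph{blocks} in a cycle. Each block consists of nine \emph{classes}, in the order
\[
G,\ H,\ E,\ S,\ T,\ D,\ S',\ T',\ D'.
\]
Write $J^+$ for the class that follows $J$ in the cycle of $9q$ classes. A class $J$ consists of the \emph{positions} $(J,t)$, $t<\omega$. In each block, put $N=E\cup T\cup D\cup T'\cup D'$. The classes other than $G,S,S'$ are called \emph{plain}.

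Over each position there are two points, a \emph{main point} and its \emph{twin}. Every point $x$ has a \emph{shadow} $\sh(x)$, which is a set of positions. Twins have empty shadows. The shadow of the main point over $(J,t)$ is
\[
\begin{array}{ll}
\{(J^+,t)\} & \text{if $J$ is plain},\\
N\cup\{(H,t)\} & \text{if }J=G,\\
D\cup\{(T,s)\mid s\le t\} & \text{if }J=S,\\
D'\cup\{(T',s)\mid s\le t\} & \text{if }J=S'.
\end{array}
\]
Define the frame $F$ by letting $yRx$ iff the position of $y$ is not in $\sh(x)$. For a non-empty set $A$ of points, put $\sh(A)=\bigcap_{x\in A}\sh(x)$. Then $\neg\Di A$ is the set of all points over $\sh(A)$.

\medskip\noindent\emph{$\Log F$ is not locally tabular.}
Consider the algebra generated by the $9q$ sets of main points of the classes. Suppose that it contains the singletons of the main points over all $(J,s)$ with $s<t$. Then it contains the set of main points over $\{(S,s)\mid s\ge t\}$, in any given block. The shadow of this set isolates the main point over $(T,t)$. Taking shadows of singletons around the cycle, we isolate the main points over all $(J,t)$. So the algebra is infinite.

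\medskip\noindent\emph{Moves.}
To prove $2$-finiteness, it suffices to bound the sizes of the $2$-generated subalgebras of the algebra of $F$ by a constant. Fix two generators, that is, a colouring of the points with four colours.

We build a list of sets of positions, initially empty. The list partitions the positions into \emph{cells}. An \emph{atom} is the set of all points of one colour over one cell, if this set is non-empty. An atom is \emph{live} if its shadow is non-empty. A \emph{move} appends the shadow of a live atom to the list, provided it is not already there. When no move is possible, the unions of atoms form a subalgebra containing the generators. After $n$ moves there are at most $4\cdot 2^n$ atoms. So it suffices to reach a terminal list in a bounded number of moves.

A live atom contains no twins, lies in one block, and has at most one point in plain classes. Its shadow is either $N$, or $\sh(x)$ where $x$ is its lowest point in some class $J$. We \emph{assign} the shadow to $G$ in the first case and to $J$ in the second. Let $n_J$ be the current number of listed sets assigned to $J$.

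The sets assigned to $J$ split no class except $J^+$, and they divide $J^+$ into at most $n_J+1$ parts. Each part has at most one lowest point of each colour, and a lowest point remains lowest when parts are refined. Hence, at all times,
\begin{equation}\label{eq:growth}
n_{J^+}\le4n_J+5.
\end{equation}
Fix $K>9q$ so large that, by \eqref{eq:growth}, fewer than $K$ moves have been made whenever some $n_J$ is at most $1$.

Call the classes $H,E,D,D'$ \emph{decoys}. A move splits at most one position off a decoy. The positions not yet split off form its \emph{core}. A colour is \emph{heavy} in a decoy if it occurs over at least $K+2$ of its positions.

Suppose that a decoy $J$ has only one heavy colour. Then over all but $3(K+1)$ of its positions, the main point and its twin have the same colour, and so never belong to a live atom. Thus $n_J\le3(K+1)$ at all times, and \eqref{eq:growth} bounds the number of moves.

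So assume that every decoy has two heavy colours. From now on we consider only the first $K$ moves. During them:
\begin{equation}\label{eq:decoy}
\text{over a cell containing the core of a decoy, no atom of its heavy colours is live.}
\end{equation}
Let $M$ be the cell of positions outside all listed sets. It contains the core of every $H$. We may assume that a first move is possible, so the set of all points of some colour $C$ is live. Number the blocks $0,\dots,q-1$ so that this set lies in block $0$. Let $B$ be the colour different from $C$ and from two heavy colours of the class $H$ of block $0$. Live atoms over $M$ have colour $B$ or $C$.

\medskip\noindent\emph{The first stage.}
Begin with the atom of colour $C$. Continue as long as possible without using the atom of colour $B$ over $M$ or any atom in block $q-1$. Order the classes linearly, starting from block $0$. During this stage, the shadow of an atom meets only classes later than all classes of the atom.

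We claim that each move of this stage creates at most one new usable live atom, and that it is a single point over the set $Q$ just listed. Assume this for the earlier moves. They have passed through strictly increasing classes. Hence $Q$ lies within one old cell, becomes a cell itself, and carries no point of colour $C$.

If $Q$ is a single position, it carries at most one live atom, its main point. Otherwise $Q$ consists of positions of plain classes and contains a decoy: take $E$, $D$, or $D'$ according as $Q$ is assigned to $G$, $S$, or $S'$. By \eqref{eq:decoy}, only one colour is left for a live atom over $Q$, and such an atom is a singleton. If it exists, all other points over $Q$ have the two heavy colours of this decoy.

It remains to consider the rest of the old cell. If the old cell is $M$, nothing new is usable, since the points of colour $C$ are not split. Otherwise the old cell is what remains of an earlier listed set of the second kind, whose live atom has already been used. The core of its decoy stays in the rest of the cell, so \eqref{eq:decoy} applies. This proves the claim. In particular, the stage has at most $9q$ moves.

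Call a block \emph{poor} if the points over its set $N$ have only two colours, with the possible exception of one main point. If the first stage enters and then leaves a block other than $0$, then the shadow assigned to its class $G$ carried a live atom, so the block is poor.

Let $\beta$ be the last block reached. If $\beta<q-1$, all later blocks lie in $M$. In this case either the list is terminal and we are done, or the atom of colour $B$ over $M$ is live. If it is live, it lies in a single block $\beta'$, and all blocks after $\beta$ other than $\beta'$ carry only two colours.

Now continue with arbitrary moves. In the case $\beta=q-1$, let $\beta'$ be the block containing the atom of colour $B$ over $M$, if this atom ever becomes live. In both cases, every block other than $0,\beta,\beta'$ is \emph{good}: it is poor, and it never meets a live atom over $M$.

\medskip\noindent\emph{Counting.}
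The \emph{output} of a block is its number $n_{D'}$, and its \emph{input} is the output of the preceding block. Consider a good block with input $n$. Let $\varepsilon_J=1$ if the exceptional point lies in $J$, and $\varepsilon_J=0$ otherwise.

A point of $G,H,S,S'$ can belong to a live atom only after its position has been split off. By \eqref{eq:decoy}, the same holds for the non-exceptional points of $E,D,D'$. Therefore
\[
n_H\le n_G\le n,\quad n_S\le n_E\le n_H+\varepsilon_E,\quad n_{S'}\le n_D\le n_T+\varepsilon_D,\quad n_{D'}\le n_{T'}+\varepsilon_{D'}.
\]
A position of $T$ that lies in none of the sets assigned to $S$ shares its cell with the core of $E$. If there are such sets and it lies in all of them, it shares its cell with the core of $D$. The remaining positions form $\max(n_S-1,0)$ cells contained in $T$. Apart from the exceptional point, each of these cells carries two colours, one of which occurs on a twin. So it carries at most one non-exceptional live atom, which is a singleton. Singleton atoms persist under refinement. Hence
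\[
n_T\le\max(n_S-1,0)+\varepsilon_T,\qquad\text{and likewise}\qquad n_{T'}\le\max(n_{S'}-1,0)+\varepsilon_{T'}.
\]
Since $\sum_J\varepsilon_J\le1$, the output of a good block is at most $\max(n-1,1)$. By \eqref{eq:growth}, the output of any block with input $n$ is at most $\phi(n)$.

By the choice of $q$, there are $\Lambda$ consecutive good blocks. Suppose that at some moment the output of the last of them equals $2$. Going around the cycle, we meet at most three blocks that are not good, so all outputs are at most $\Lambda$. Passing through the $\Lambda$ good blocks, we find that the output of the last one is at most $1$, a contradiction.

Outputs grow in steps of one, so this output never exceeds $1$. By the choice of $K$, the list becomes terminal in fewer than $K$ moves. Thus $\Log F$ is $2$-finite.
\end{proof}

\end{document}
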